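\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\HH{\mathbb{H}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cS{\mathcal{S}}
\newcommand\cU{\mathcal{U}}
\newcommand\bz{\mathbf{z}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ev}{ev}

\title[A Bahri--Lions theorem on asymptotically hyperbolic manifolds]{Positive NLS bound states outside arbitrary obstacles\\ on asymptotically hyperbolic manifolds}
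\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the hyperbolic counterpart of the existence theorem of Bahri and Lions: the subcritical nonlinear Schr\"odinger equation has a positive $H^1$ solution in every exterior domain of $\HH^N$, whatever the size and shape of the obstacle. We first give an abstract criterion that compares the energy of configurations of $k$ solitons with the $k$-th level at infinity. We then verify it on conformally compact manifolds, with arbitrary topology and conformal infinity, under one-sided bounds of order $\rho^\beta$ on the Ricci curvature and on the coefficients. Here $\rho$ is a boundary defining function and $\beta$ exceeds an explicit exponent smaller than $N-1$. In this class a positive solution exists if and only if the linear part of the equation is coercive. No smallness or symmetry is required, and the perturbation need not be integrable. In dimension two the frequency is restricted to the uniqueness range of Mancini and Sandeep.
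\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper is concerned with positive solutions of the nonlinear Schr\"odinger equation
\begin{equation}
\label{NLS}
-\Delta_g u+(V-\lambda)u=b\,u^{p-1},\qquad u\in H^1_0(\Omega),
\end{equation}
where $\Omega$ is a connected open set with compact complement in a noncompact manifold $(M,g)$ of dimension $N=n+1\ge2$. The complement, which we call the obstacle, may be empty and need not be regular.

The manifold will always be \emph{asymptotically hyperbolic}. By this we mean that $M$ is the interior of a compact connected manifold $\overline M$ with boundary $\Sigma$, and that $g=\rho^{-2}\overline g$, where $\overline g$ is a smooth metric on $\overline M$ and $\rho$ is a defining function of $\Sigma$ with $|d\rho|_{\overline g}=1$ on $\Sigma$. The model is the hyperbolic space $\HH^N$. On the coefficients and parameters we assume throughout that
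\begin{gather}
\label{coeff}
V,b\in L^\infty(M),\qquad \inf_M b>0,\qquad V\to0\ \text{ and }\ b\to1\ \text{ as }\rho\to0,\\
\label{param}
2<p<\tfrac{2N}{N-2},\ \ \lambda<\tfrac{n^2}{4}\quad\text{if }N\ge3;\qquad\qquad p>2,\ \ \lambda\le\tfrac{2p}{(p+2)^2}\quad\text{if }N=2 .
\end{gather}
In the range \eqref{param}, Mancini and Sandeep \cite{MS} proved that the limit equation
\begin{equation}
\label{limit}
-\Delta w-\lambda w=w^{p-1},\qquad w\in H^1(\HH^N),
\end{equation}
has exactly one positive solution up to isometries. This \emph{soliton} is a decreasing function $w(r)$ of the distance from a point, with exponential decay rate
\[
\gamma:=\frac n2+\sqrt{\frac{n^2}4-\lambda}.
\]

In $\R^N$ the corresponding problem is classical. Minimization succeeds when the least energy lies below the level at infinity \cite{Lions}, but an obstacle or a repulsive potential makes minimizing sequences escape. Benci and Cerami \cite{BeC} found a solution of higher energy outside small obstacles, and Bahri and Li \cite{BLi} treated exponentially decaying perturbations in the whole space by a min-max over pairs of solitons. Bahri and Lions \cite{BL}, using the topological method of Bahri and Coron \cite{BC}, showed that a positive solution exists in \emph{every} exterior domain, under a one-sided exponential bound on the coefficient.

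The hyperbolic theory is less complete. Palais--Smale sequences for \eqref{limit} were described by Bhakta and Sandeep \cite{BS}. The work closest to ours is that of Ganguly, Gupta and Sreenadh \cite{GGS}, who adapt the Bahri--Li min-max to the case $\Omega=M=\HH^N$, $V=0$, with $b$ approaching $1$ at an exponential rate. Solutions outside certain deformations of a ball are constructed in \cite{DSZ}, and the Bahri--Coron method is applied in \cite{RRY} to the critical equation on bounded hyperbolic domains. To our knowledge, the analogue of the Bahri--Lions theorem has remained open even for $M=\HH^N$, $V=0$ and $b=1$. Our purpose is to prove it, on a large class of manifolds.

For $u\in H^1_0(\Omega)$ set
\[
Q(u):=\int_\Omega |\nabla u|^2+(V-\lambda)u^2,\qquad P(u):=\int_\Omega b\,(u^+)^p,\qquad q:=\frac p{p-2}.
\]
We call $Q$ \emph{coercive} if $Q(u)\ge c\|u\|_{H^1}^2$ on $H^1_0(\Omega)$ for some $c>0$. In that case, with every $u\ge0$, $u\ne0$, we associate an energy and a density,
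\[
E(u):=\frac{Q(u)^q}{P(u)^{q-1}},\qquad \cD(u):=\frac{E(u)}{P(u)}\,u^p\in L^1(M).
\]
Both are unchanged when $u$ is multiplied by a positive constant. If $v$ is the multiple of $u$ on the Nehari manifold $\{Q=P\}$, then $E(u)=P(v)$ and $\cD(u)=v^p$. The \emph{levels at infinity} of $E$ are the positive integer multiples of
\[
m:=\int_{\HH^N}w^p .
\]

Outside a compact set we identify $M$ with $[0,\infty)\times\Sigma$, the first coordinate being $t=-\log\rho+O(1)$ (see Section \ref{sec:prel}). For $x\in M$ we write $w_x:=w(d(x,\cdot))$. Finally, $\cB_k$ denotes the space of probability measures on $\Sigma$ supported at no more than $k$ points, with the weak topology, and $\cB_0:=\emptyset$.

\begin{definition}
\label{family}
Let $Q$ be coercive. A \emph{barycentric family} assigns to every $R\ge R_0$ and $\mu\in\bigcup_k\cB_k$ a nonnegative function $f_R(\mu)\in H^1_0(\Omega)\setminus\{0\}$ in such a way that, for every $k\ge1$:
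\begin{itemize}
\item[(F1)] the map $(R,\mu)\mapsto f_R(\mu)$ is continuous on $[R_0,\infty)\times\cB_k$;
\item[(F2)] the levels $c_k(R):=\max_{\mu\in\cB_k}E(f_R(\mu))$ satisfy $\limsup_{R\to\infty}c_k(R)\le km$;
\item[(F3)] if $R_\nu\to\infty$, $\mu_\nu\in\cB_k$ and $E(f_{R_\nu}(\mu_\nu))\ge km$, then for large $\nu$ the measure $\mu_\nu$ has exactly $k$ atoms $\theta_\nu^i$, and the points $x_\nu^i=(R_\nu,\theta^i_\nu)$ satisfy
\[
d(x^i_\nu,x^j_\nu)\to\infty\quad(i\ne j),\qquad \Big\|\cD(f_{R_\nu}(\mu_\nu))-\sum_{i=1}^k w_{x_\nu^i}^p\Big\|_{1}\to0 .
\]
\end{itemize}
\end{definition}

Our abstract result is the following form of the Bahri--Coron principle.

\begin{theorem}
\label{abstract}
Let $Q$ be coercive. If there is a barycentric family such that
\begin{align}
\label{levelA}
c_k(R)&<(k+1)m&&\text{for all }k\ge1\text{ and }R\ge R_0,\\
\label{levelB}
c_k(R)&<km&&\text{for some }k\ge1\text{ and }R\ge R_0,
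\end{align}
then \eqref{NLS} has a positive solution.
\end{theorem}

No uniformity in $k$ is required in (F2)--(F3). The only uniform condition is \eqref{levelA}, which leaves a margin of one whole soliton. In \eqref{levelB} one may therefore fix $R$ first and then take $k$ as large as needed.

The geometry enters in the construction of such a family. Define $\beta_*$ by
\[
\frac1{\beta_*}=\frac1n+\frac1{2\gamma}.
\]
Since $2\gamma>n$, we have $\beta_*<\min\{n,\gamma\}$.

\begin{theorem}
\label{main}
Assume that, for some $\beta>\beta_*$ and $C_0>0$,
\begin{equation}
\label{decay}
\Ric_g\ge-(n+C_0\rho^\beta)\,g,\qquad V\le C_0\rho^\beta,\qquad b\ge1-C_0\rho^\beta\qquad\text{on }M .
\end{equation}
Then, for every connected open set $\Omega\subseteq M$ with compact complement, problem \eqref{NLS} has a positive solution if and only if $Q$ is coercive.
\end{theorem}

As $C_0$ is arbitrary, \eqref{decay} puts no restriction on any compact part of $M$. The value $\beta=n$ is admissible for all $\lambda$ and $p$, although $\rho^n$ is not integrable. We single out three cases.

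\begin{corollary}
\label{cor}
Let $V=0$ and $b=1$, and let $\Omega\subseteq M$ be connected and open, with compact complement.
\begin{itemize}
\item[(i)] If $M=\HH^N$, then \eqref{NLS} has a positive solution.
\item[(ii)] If $|\Ric_g+ng|_g=O(\rho^n)$, then \eqref{NLS} has a positive solution if and only if $\lambda$ lies strictly below the spectrum of the Dirichlet Laplacian of $\Omega$.
\item[(iii)] The conclusion of {\rm(ii)} holds on every asymptotically hyperbolic surface.
\end{itemize}
\end{corollary}

Case (ii) contains the noncompact convex cocompact hyperbolic manifolds, the Poincar\'e--Einstein manifolds with smooth compactification, and all their compactly supported deformations. By the Fefferman--Graham expansion \cite{FG}, it allows any conformal class on $\Sigma$.

\begin{remark}
In case (i), if the obstacle has an interior point, the solution is not a ground state. Indeed $\inf E=m$, and a minimizer extended by zero would be a multiple of a soliton, which never vanishes.
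\end{remark}

\begin{remark}
The restriction on $\lambda$ for $N=2$, beyond $\lambda<1/4$, is used only through the uniqueness of $w$. We do not claim that $\beta_*$ is optimal.
\end{remark}

Let us indicate why a large number of solitons is used. A fixed number of points spread over a sphere of radius $R$ in $\HH^N$ have mutual distances $2R-O(1)$. Their attraction is of order $e^{-2\gamma R}$. This is no larger than the repulsion of an obstacle, and much smaller than the errors allowed by \eqref{decay}. We thus work with exponentially many solitons, and we need an energy estimate whose constants do not depend on their number. Linear combinations are not well suited to this, since $w$ may fail to be integrable. We use instead the power means $(\sum_ia_iw_{x_i}^p)^{1/p}$. Power means of bubbles also appear in the work of Chen and Ma \cite{CM} on Yamabe-type equations. We show that their energy is bounded by a sum of contributions, one for each soliton, and that every soliton with a heavier neighbour within a distance proportional to $R$ contributes less than $m$. The remaining solitons are too few to violate \eqref{levelA}.

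Section \ref{sec:prel} gathers the geometric facts we need and describes Palais--Smale sequences. Theorem \ref{abstract} is proved in Section \ref{sec:abstract}. Section \ref{sec:ricci} contains the energy estimates and the proofs of Theorem \ref{main} and Corollary \ref{cor}.

\medskip
\emph{Notation}. Functions in $H^1_0(\Omega)$ are extended by zero, and integrals without a domain are over $M$. We write $Q(u,v)$ for the bilinear form of $Q$ and $B(x,s)$ for geodesic balls. Homology and cohomology are singular, with coefficients in $\Z_2$. The constants $c,C>0$ may change from line to line; in Section \ref{sec:ricci} they never depend on $R$, $k$ or $\mu$.

\section{Preliminaries}
\label{sec:prel}

We first state the results on the limit problem that we take from the literature.

\begin{theorem}[\cite{MS}]
\label{thm:MS}
Under \eqref{param}, equation \eqref{limit} has a positive solution, unique up to isometries of $\HH^N$. It is a decreasing function $w(r)$ of the distance from a point, and $r^{-1}\log w(r)\to-\gamma$ as $r\to\infty$.
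\end{theorem}

Since $w$ solves a linear equation with bounded coefficients, the Harnack inequality and interior gradient estimates give the first of the bounds
\begin{equation}
\label{wbounds}
|w'|\le Cw,\qquad w^2+w^p\le Ce^{-\alpha r}.
\end{equation}
In the second one, $\alpha$ is a number in $(n,2\gamma)$ that we fix once and for all.

By the normal form of Graham and Lee \cite{GL}, the complement of a relatively compact open subset of $M$ is isometric to
\begin{equation}
\label{normal}
[0,\infty)\times\Sigma,\qquad g=dt^2+e^{2t}h_t,
\end{equation}
where $e^{-t}$ is comparable to $\rho$, and the metrics $h_t$ depend smoothly on $e^{-t}\in[0,1]$. We call \eqref{normal} the \emph{collar} and write its points as $x=(t(x),\theta(x))$. Setting $t=0$ elsewhere gives a $1$-Lipschitz function on $M$. We regard $\Sigma$ as a submanifold of a Euclidean space.

If $t(x_\nu)\to\infty$, a rescaling of the coordinates $(e^{-t},\theta)$ shows that $(M,g,x_\nu)$ converges to $\HH^N$ in the smooth pointed sense. In particular $M$ has bounded geometry. Hence the local Sobolev inequalities, and the Poincar\'e inequality on unit balls \cite{Buser}, hold with uniform constants.

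\begin{lemma}
\label{geometry}
Let $x,y$ be points of the collar.
\begin{itemize}
\item[(i)] $|\theta(x)-\theta(y)|\le Ce^{(d(x,y)-t(x)-t(y))/2}$.
\item[(ii)] If $0\le\beta\le n$ and $s>0$, then $\int_{B(x,s)}e^{-\beta t}\le C(1+s)e^{ns}e^{-\beta t(x)}$. Consequently
\begin{equation}
\label{conv}
\int e^{-\beta t}e^{-\alpha d(x,\cdot)}\le Ce^{-\beta t(x)} .
\end{equation}
\item[(iii)] If $0<\sigma<1$ and $R>0$, then $\{R\}\times\Sigma$ can be partitioned into at most $Ce^{n(1-\sigma)R}$ sets of diameter at most $2\sigma R+C$ in $M$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Consider a minimizing geodesic from $x$ to $y$, of length $\ell$. If it leaves the collar, then $\ell\ge t(x)+t(y)$ and there is nothing to prove. Otherwise, at arclength $s$ we have $t\ge\max\{t(x)-s,\,t(y)-\ell+s\}$ and $|\dot\theta|\le Ce^{-t}$. Integrating in $s$ gives the claim.

(ii) On $B(x,s)$ we have $t=t(x)+\tau$ with $|\tau|\le s$. By (i), the slice of this ball corresponding to a given $\tau$ has $n$-dimensional volume at most $Ce^{n(s+\tau)/2}$. The affine function $-\beta\tau+n(s+\tau)/2$ is at most $ns$ for $\tau=\pm s$, so the part of the ball in the collar satisfies the estimate. The rest of $M$ meets the ball only if $s\ge t(x)$, and then it contributes at most $C\le Ce^{ns-\beta t(x)}$. Summing over unit shells gives \eqref{conv}, as $\alpha>n$.

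(iii) Partition $\Sigma$ into at most $Ce^{n(1-\sigma)R}$ sets of $h_0$-diameter at most $e^{-(1-\sigma)R}$. To join two points of height $R$ lying over the same set, descend to height $(1-\sigma)R$, cross by a path of bounded length, and go up again.
\end{proof}

Taking $\beta=0$ in (ii), we see that the functions $w_x$, with $x$ in the collar, are bounded in $H^1(M)$. Together with the pointed convergence to $\HH^N$, the same estimate gives
\begin{equation}
\label{tails}
\lim_{s\to\infty}\ \sup_x\int_{M\setminus B(x,s)}w_x^p=0,\qquad \lim_{t(x)\to\infty}\int w_x^p=m .
\end{equation}

The next statement is a version of the global compactness results of \cite{BeC,BS}. We prove it in the form that will be used.

\begin{proposition}
\label{PS}
Let $Q$ be coercive and suppose that \eqref{NLS} has no positive solution. Let $v_\nu\in H^1_0(\Omega)$ be nonnegative, with $Q(v_\nu)\to\ell\in(0,\infty)$ and
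\[
-\Delta v_\nu+(V-\lambda)v_\nu-bv_\nu^{p-1}\to0\quad\text{in }H^{-1}(\Omega).
\]
Then $\ell=km$ for some integer $k\ge1$. Moreover, along a subsequence, there are points $x^1_\nu,\dots,x^k_\nu$ such that
\[
t(x^i_\nu)\to\infty,\qquad d(x_\nu^i,x_\nu^j)\to\infty\quad(i\ne j),\qquad \Big\|v_\nu^p-\sum_{i=1}^kw^p_{x^i_\nu}\Big\|_1\to0 .
\]
\end{proposition}

\begin{proof}
Every weak limit of $(v_\nu)$ is a nonnegative solution of \eqref{NLS}. By the strong maximum principle and our assumption, it vanishes. Hence $v_\nu\to0$ in $L^p_{\rm loc}(M)$.

Suppose that $\|v_\nu\|_{L^p(B(x_\nu,1))}\ge c>0$ along a subsequence. Then $t(x_\nu)\to\infty$. In charts realizing the convergence of $(M,g,x_\nu)$ to $\HH^N$, a further subsequence of $(v_\nu)$ converges, weakly in $H^1_{\rm loc}$ and strongly in $L^p_{\rm loc}$, to a nonzero nonnegative solution of \eqref{limit}. By Theorem \ref{thm:MS}, after moving $x_\nu$ by a bounded distance,
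\begin{equation}
\label{local}
\|v_\nu-w_{x_\nu}\|_{L^p(B(x_\nu,s))}\to0\qquad\text{for every }s>0 .
\end{equation}
If $k$ such sequences diverge from each other, then $km\le\sup_\nu\|v_\nu\|_p^p$. After finitely many extractions we therefore reach a family $x_\nu^1,\dots,x_\nu^k$, with $k\ge0$, that cannot be enlarged. Let $M_{\nu,s}:=M\setminus\bigcup_iB(x_\nu^i,s)$. Maximality gives
\[
\lim_{s\to\infty}\limsup_{\nu\to\infty}\kappa_{\nu,s}=0,\qquad\text{where }\ \kappa_{\nu,s}:=\sup_{y\in M_{\nu,s}}\|v_\nu\|_{L^p(B(y,1))}.
\]

Let $\zeta:M\to[0,1]$ be $1$-Lipschitz, equal to $0$ outside $M_{\nu,s}$ and to $1$ on $M_{\nu,s+1}$. Cover $M_{\nu,s}$ by unit balls centred at the points of a maximal $1$-separated subset of it. Testing the equation with $\zeta^2v_\nu$, and using the H\"older and Sobolev inequalities on each ball, we get
\[
Q(\zeta v_\nu)=\int b\zeta^2v_\nu^p+\int|\nabla\zeta|^2v_\nu^2+o(1)\le C\kappa_{\nu,s}^{p-2}\|\zeta v_\nu\|_{H^1}^2+\int|\nabla\zeta|^2v_\nu^2+o(1).
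\]
For large $s$ and $\nu$, coercivity absorbs the first term on the right. By \eqref{local}, the upper limit of the second is at most $k\int_{\{r\ge s\}}w^2$, the integral being over $\HH^N$. Thus $\lim_s\limsup_\nu\|v_\nu\|_{L^p(M_{\nu,s+1})}=0$. With \eqref{local} and \eqref{tails}, this proves the convergence in $L^1$. Finally $\ell=\lim P(v_\nu)=km$, and $k\ge1$ because $\ell>0$.
\end{proof}

We close with the fundamental class of $\cB_k$, which goes back to \cite{BC}. Recall that if $O$ is a $j$-manifold and $Z\subset O$ is compact, there is a unique class $[O]_Z\in H_j(O,O\setminus Z)$ that is nonzero in $H_j(O,O\setminus\{z\})$ for every $z\in Z$ (see \cite[Chapter VIII]{Dold}).

\begin{lemma}
\label{fund}
The set $\cB_k^\circ:=\cB_k\setminus\cB_{k-1}$ is a manifold of dimension $d_k:=kN-1$. There is a class $[\cB_k]\in H_{d_k}(\cB_k)$ whose image in $H_{d_k}(\cB_k,\cB_k\setminus Z)\cong H_{d_k}(O,O\setminus Z)$ is $[O]_Z$, whenever $Z\subset O\subset\cB_k^\circ$ with $Z$ compact and $O$ open.
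\end{lemma}

\begin{proof}
The atoms and their weights give local coordinates on $\cB_k^\circ$. Realize $\Sigma$ as a compact polyhedron in a Euclidean space. The moments of order at most $2k$ determine an element of $\cB_k$, so they identify $(\cB_k,\cB_{k-1})$ with a pair of compact semialgebraic sets. Such a pair can be triangulated \cite[Theorem 9.2.1]{BCR}. Since $\dim\cB_{k-1}\le d_k-2$, every open simplex of dimension $d_k-1$ lies in the manifold $\cB_k^\circ$, and is thus a face of exactly two $d_k$-simplices. The sum of all $d_k$-simplices is therefore a cycle modulo $2$. Its class is nonzero in the local homology at each point of $\cB_k^\circ$.
\end{proof}

\section{Proof of the abstract result}
\label{sec:abstract}

In this section $Q$ is coercive and, aiming at a contradiction, we assume that \emph{\eqref{NLS} has no positive solution}. The argument follows the induction of \cite{BC,BL}, with the sublevels of $E$ replaced by sets defined through a gradient flow.

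Let $\cS:=\{u\in H^1_0(\Omega)\mid u\ge0,\ Q(u)=1\}$. Let $G:H^{-1}(\Omega)\to H^1_0(\Omega)$ be the inverse of $-\Delta+V-\lambda$; it preserves nonnegativity, by coercivity. On $\{P>0\}$ consider the vector field
\[
F(u):=-u+\frac{G(b(u^+)^{p-1})}{P(u)},
\]
which is Lipschitz on bounded sets where $P$ is bounded away from zero. Its flow $\Phi_s$ preserves $\cS$ for $s\ge0$, because $Q(u,F(u))=1-Q(u)$ and $u+F(u)\ge0$. Along a trajectory in $\cS$ we have $\frac d{ds}P=pP\,Q(u+F,F)=pP\,Q(F)$. Since $E=P^{1-q}$ on $\cS$, this means
\begin{equation}
\label{dissip}
\frac d{ds}\log E(\Phi_su)=-2q\,Q(F(\Phi_su)).
\end{equation}
In particular $P$ does not decrease, and the flow exists for all $s\ge0$. By the Sobolev inequality, $\inf_\cS E>0$.

For $u\in\cS$, the function $v=E(u)^{1/2}u$ satisfies
\begin{equation}
\label{rescale}
Q(v)=E(u),\qquad v^p=\cD(u),\qquad v-G(bv^{p-1})=-E(u)^{1/2}F(u).
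\end{equation}
By \eqref{dissip}, $F(\Phi_su)\to0$ along a sequence of times tending to infinity. Proposition \ref{PS} then shows that $\lim_{s\to\infty}E(\Phi_su)$ is a positive integer multiple of $m$. The sets
\[
X_k:=\Big\{u\in\cS\Bigm|\lim_{s\to\infty}E(\Phi_su)\le km\Big\}=\big\{u\in\cS\bigm| E(\Phi_su)<(k+1)m\text{ for some }s\ge0\big\}
\]
are open in $\cS$ and invariant under the flow, and $X_0=\emptyset$.

We next describe the functions that look like $k$ distant solitons. Fix $k\ge1$, and let $L$ be a large number. A $k$-tuple $\mathbf x=(x_1,\dots,x_k)$ is \emph{admissible} for $u\in\cS$ if
\[
t(x_i)>L,\qquad d(x_i,x_j)>L\quad(i\ne j),\qquad\Big\|\cD(u)-\sum_{i=1}^kw_{x_i}^p\Big\|_1<\frac m8 .
\]
This is an open condition on $(u,\mathbf x)$. Let $\cU$ be the open set of all $u\in\cS$ that have an admissible $k$-tuple. Fix also $\delta_0>0$ such that any two continuous maps into $\Sigma$ that are pointwise $\delta_0$-close are homotopic.

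\begin{lemma}
\label{cover}
If $L$ is large enough, there are a $k$-sheeted covering $\pi:\widetilde\cU\to\cU$ and a continuous map $\Theta:\widetilde\cU\to\Sigma$ with the following property. Every tuple $\mathbf x$ admissible for $u$ labels the points $\widetilde u_1,\dots,\widetilde u_k$ of $\pi^{-1}(u)$, continuously in $(u,\mathbf x)$, and $|\Theta(\widetilde u_i)-\theta(x_i)|<\delta_0$.
\end{lemma}

\begin{proof}
By \eqref{tails}, we can choose $r_0$ and then $L>8r_0$ so that, if $t(x)>L$,
\[
\int_{M\setminus B(x,r_0)}w_x^p<\frac m{8k},\qquad\int w_x^p>\frac{7m}8 .
\]
For $u\in\cU$ define $I_u(y):=\int_{B(y,r_0)}\cD(u)-m/2$, a continuous function of $(u,y)$. If $\mathbf x$ is admissible, then $I_u(x_i)>0$, while $I_u<0$ outside $\bigcup_iB(x_i,2r_0)$. Hence $d(y,y')<4r_0$ is an equivalence relation on $\{I_u>0\}$, with exactly $k$ classes
\[
\{I_u>0\}\cap B(x_i,2r_0),\qquad i=1,\dots,k .
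\]
The set of these classes depends only on $u$.

Let $\widetilde\cU$ be the set of pairs formed by $u\in\cU$ and one of its classes. Over the open set where a given $\mathbf x$ is admissible, the labelling above trivializes $\widetilde\cU$. For two admissible tuples, $x_i$ and $x'_j$ label the same class exactly when $d(x_i,x_j')<4r_0$. So the transition maps are constant, and $\widetilde\cU$ is a covering.

Define $\Theta$ by averaging $\theta$ over the class, with weight $I_u$, and taking the nearest point of $\Sigma$. By Lemma \ref{geometry}(i), $|\theta-\theta(x_i)|\le Ce^{2r_0-L}$ on $B(x_i,2r_0)$. For large $L$, the map $\Theta$ is thus well defined and continuous, and it satisfies the required bound.
\end{proof}

We fix $L=L(k)$ as in the lemma.

\begin{lemma}
\label{excision}
For small $\eta>0$, let $\cA:=\cU\cap\{E<km+\eta\}$ and $\cA':=\cA\cap X_{k-1}$. Then the inclusion $(\cA,\cA')\subset(X_k,X_{k-1})$ induces an isomorphism in homology.
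\end{lemma}

\begin{proof}
Let $0<\eta<m$ and $W:=\{u\in\cS\mid E(u)<km+\eta\}\subset X_k$. The pairs $(W,W\cap X_{k-1})$ and $(X_k,X_{k-1})$ are invariant under $\Phi_s$, $s\ge0$, and every compact subset of $X_k$ is mapped into $W$ for large $s$. Since singular chains have compact support, the inclusion of the first pair in the second induces an isomorphism. By excision, it remains to show that $W\setminus X_{k-1}$, which is closed in $W$, is contained in $\cU$ when $\eta$ is small.

If not, there are $u_\nu\in\cS\setminus(\cU\cup X_{k-1})$ with $km\le E(\Phi_su_\nu)\le km+o(1)$ for all $s\ge0$. By \eqref{dissip}, $\int_0^1Q(F(\Phi_su_\nu))\,ds\to0$. So there are $s_\nu\in[0,1]$ such that
\[
F(\Phi_{s_\nu}u_\nu)\to0,\qquad\Phi_{s_\nu}u_\nu-u_\nu\to0\qquad\text{in }H^1 .
\]
By \eqref{rescale}, Proposition \ref{PS} applies with $\ell=km$, and $\|\cD(\Phi_{s_\nu}u_\nu)-\cD(u_\nu)\|_1\to0$. Therefore $u_\nu\in\cU$ along a subsequence, a contradiction.
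\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
We normalize the family so that it takes values in $\cS$. By \eqref{levelA}, for every $k\ge1$ and $R\ge R_0$ it defines a map of pairs
\[
f_R:(\cB_k,\cB_{k-1})\to(X_k,X_{k-1}).
\]
By (F1) these maps are homotopic for different $R$. Hence the class
\[
z_k:=(f_R)_*[\cB_k]\in H_{d_k}(X_k,X_{k-1})
\]
does not depend on $R$. For the pair $(k,R)$ in \eqref{levelB} we have $f_R(\cB_k)\subset X_{k-1}$, so $z_k=0$. We reach a contradiction by proving that $z_k\ne0$ for every $k$. In doing so, we are free to choose $R$ large in terms of $k$.

\smallskip
{\em Step 1: localization.} Fix $k$, and let $\cA,\cA'$ be as in Lemma \ref{excision}. Set
\[
Z:=\{\mu\in\cB_k\mid f_R(\mu)\notin X_{k-1}\}.
\]
Let $O$ be the set of those $\mu\in\cB_k^\circ$, with atoms $\theta_1,\dots,\theta_k$, for which the points $(R,\theta_i)$ form an admissible tuple for $f_R(\mu)$. The set $Z$ is compact, the set $O$ is open, and $E\circ f_R\ge km$ on $Z$. By (F2) and (F3), for large $R$ we have $c_k(R)<km+\eta$ and $Z\subset O$. Then $f_R$ restricts to a map
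\[
f:(O,O\setminus Z)\to(\cA,\cA').
\]
By Lemma \ref{fund}, $f_*[O]_Z$ corresponds to $z_k$ under the isomorphism of Lemma \ref{excision}.

By Lemma \ref{cover}, the pullback of $\widetilde\cU$ under $f$ is the covering
\[
\widetilde O:=\{(\mu,\theta)\mid\mu\in O,\ \theta\in\supp\mu\}\to O,
\]
which we also denote by $\pi$. The pullback of $\Theta$ is homotopic to the map $\ev(\mu,\theta):=\theta$.

If $k=1$, then $Z=O=\Sigma$, $\cA'=\emptyset$, and $\Theta\circ\pi^{-1}\circ f$ is homotopic to the identity of $\Sigma$. Hence $z_1\ne0$. From now on let $k\ge2$, and assume that $z_{k-1}\ne0$.

\smallskip
{\em Step 2: the cone over $\cB_{k-1}$ gives a nonzero class.} Fix $\theta_*\in\Sigma$ and consider
\[
K:\cB_{k-1}\times([0,1],\{0,1\})\to(\cB_k,\cB_{k-1}),\qquad K(\mu,s):=(1-s)\mu+s\delta_{\theta_*}.
\]
Let $y\in H_{d_{k-1}+1}(\cB_k,\cB_{k-1})$ be the image of the product of $[\cB_{k-1}]$ with the fundamental class of the interval. Since $K(\cdot,1)$ is constant and $d_{k-1}\ge1$, we have $\partial y=[\cB_{k-1}]$. So $\partial(f_R)_*y\in H_{d_{k-1}}(X_{k-1})$ is mapped to $z_{k-1}\ne0$ in $H_{d_{k-1}}(X_{k-1},X_{k-2})$. It follows that $(f_R)_*y\ne0$ in $H_*(X_k,X_{k-1})$.

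The set $Y:=\{\mu\in O\mid\theta_*\in\supp\mu\}$ is a submanifold of $O$ of codimension $n$, and it is closed in $O$. The map $K$ sends the open set $K^{-1}(O)\subset\cB_{k-1}^\circ\times(0,1)$ homeomorphically onto $Y$. By Lemma \ref{fund}, the image of $y$ in $H_*(O,O\setminus Z)$ is therefore $\iota_*[Y]_{Y\cap Z}$, where $\iota:Y\to O$ is the inclusion. We conclude that
\begin{equation}
\label{cone}
f_*\iota_*[Y]_{Y\cap Z}\ne0\qquad\text{in }H_*(\cA,\cA').
\end{equation}

\smallskip
{\em Step 3: conclusion.} Let $\omega\in H^n(\Sigma)$ be the Poincar\'e dual of the point $\theta_*$. Let $\pi^!$ be the transfer, which sends a singular simplex to the sum of its $k$ lifts. Define a linear map of $H_*(\cA,\cA')$ into itself by
\[
\Gamma z:=\pi_*\big(\Theta^*\omega\frown\pi^!z\big).
\]
The transfer commutes with pullbacks of coverings, and $\pi^![O]_Z=[\widetilde O]_{\pi^{-1}Z}$. By Step 1 and the naturality of the cap product,
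\[
\Gamma f_*[O]_Z=f_*\pi_*\big(\ev^*\omega\frown[\widetilde O]_{\pi^{-1}Z}\big).
\]
Now $\ev$ is a submersion, so $\ev^*\omega$ is the image of the Thom class of the submanifold $\widetilde Y:=\ev^{-1}(\theta_*)$. Its cap product with $[\widetilde O]_{\pi^{-1}Z}$ is thus the image of $[\widetilde Y]_{\widetilde Y\cap\pi^{-1}Z}$ (see \cite[Section VIII.11]{Dold}). As $\pi$ maps $\widetilde Y$ homeomorphically onto $Y$, we obtain
\[
\Gamma f_*[O]_Z=f_*\iota_*[Y]_{Y\cap Z}.
\]
The right-hand side is nonzero by \eqref{cone}. Hence $z_k\ne0$, which completes the induction.
\end{proof}

\section{Manifolds with a lower Ricci bound at infinity}
\label{sec:ricci}

We now assume \eqref{decay} and construct a family to which Theorem \ref{abstract} applies. Since $\beta_*<n$, we may decrease $\beta$ and suppose that $\beta_*<\beta\le n$. After changing $C_0$, we may also replace $\rho$ by $e^{-t}$ in \eqref{decay}.

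\subsection{One soliton}

We show that $w_x$ is almost a subsolution and that its mass exceeds $m$ by very little. As in the work of Petersen and Wei \cite{PW}, the error is measured by the excess mean curvature of distance spheres.

\begin{lemma}
\label{one}
For every $x$ in the collar there is a bounded function $\psi_x\ge0$ such that
\begin{equation}
\label{subsol}
-\Delta w_x-\lambda w_x\le w_x^{p-1}+C\psi_xw_x\qquad\text{weakly on }M,
\end{equation}
and
\begin{equation}
\label{errors}
\int(\psi_x+e^{-\beta t})\,w_x^2\le Ce^{-\beta t(x)},\qquad\int w_x^p\le m+Ce^{-\beta t(x)}.
\end{equation}
\end{lemma}

\begin{proof}
We use polar coordinates $(r,\xi)$ centred at $x$, where $r$ ranges up to the cut distance in the direction $\xi$. Primes denote derivatives in $r$. Let $A\,dr\,d\xi$ be the volume element, and set
\[
H:=\frac{A'}A,\qquad A_0:=\sinh^nr,\qquad H_0:=n\coth r,\qquad\psi=\psi_x:=(H-H_0)^+,\qquad\varpi:=C_0e^{-\beta t}.
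\]
By \eqref{decay}, $H'+H^2/n\le n+\varpi$, while $H_0'+H_0^2/n=n$. Hence
\begin{equation}
\label{riccati}
\psi'\le\varpi-2\psi\quad\text{a.e.},\qquad\psi(0+)=0 .
\end{equation}
So $\psi$ is bounded, and $\psi\le Ce^{-\beta t(x)}$ for $r\le1$. A minimizing geodesic spends a time at most $2T+C$ in $\{t\le T\}$, since this number bounds the diameter of that set. Along every ray we thus have
\begin{equation}
\label{ray}
\int\psi\,dr\le\frac12\int\varpi\,dr\le C .
\end{equation}

Let $\phi\ge0$ be Lipschitz with compact support, and integrate by parts along each ray. The boundary term at the cut point is nonpositive because $w'\le0$. Therefore
\[
\int\nabla w_x\cdot\nabla\phi\le-\int(w''+Hw')\phi=\int\big(\lambda w+w^{p-1}+(H-H_0)|w'|\big)\phi .
\]
By \eqref{wbounds}, this is \eqref{subsol}.

We claim that
\begin{equation}
\label{psiint}
\int\psi\,(1+r^{-n})\,e^{-\alpha r}\le Ce^{-\beta t(x)} .
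\end{equation}
On $\{r\le1\}$ this is clear, as $A\le Cr^n$ there. For $r\ge1$ set $z:=\psi Ae^{-\alpha r}$. From \eqref{riccati}, $H\le H_0+\psi$ and $\alpha>n$, we get
\[
z'\le\varpi Ae^{-\alpha r}+(\psi+H_0-n-2)\,z .
\]
By \eqref{ray}, the nonnegative function $\psi+H_0-n$ has uniformly bounded integral over $\{r\ge1\}$ on each ray. Gronwall's lemma yields
\[
z(r)\le Cz(1)e^{-2(r-1)}+C\int_1^r\varpi(s)A(s)e^{-\alpha s}e^{-2(r-s)}\,ds .
\]
Integrating in $r$ and $\xi$ and using \eqref{conv} proves \eqref{psiint}. The first inequality in \eqref{errors} follows from \eqref{psiint}, \eqref{conv} and \eqref{wbounds}.

Finally, $(A/A_0)'\le\psi A/A_0$ and $A/A_0\to1$ as $r\to0$. Thus $A(r)\le A_0(r)\big(1+\int_0^r\psi A/A_0\,ds\big)$. By Fubini's theorem,
\[
\int w_x^p\le m+\int\psi\,\Lambda(r),\qquad\Lambda(r):=\frac1{A_0(r)}\int_r^\infty w^pA_0\,ds\le C(1+r^{-n})e^{-\alpha r}.
\]
Another use of \eqref{psiint} concludes the proof.
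\end{proof}

\subsection{Many solitons}

Let $Q$ be coercive. Fix a smooth function $\chi:M\to[0,1]$ that vanishes near $M\setminus\Omega$ and equals $1$ outside a compact set. For $\mu\in\cB_k$ define
\begin{equation}
\label{ansatz}
f_R(\mu):=\chi U,\qquad U:=\Big(\int_\Sigma w_{(R,\theta)}^p\,d\mu(\theta)\Big)^{1/p}.
\end{equation}
We write $\mu=\sum_{i=1}^ja_i\delta_{\theta_i}$ with $j\le k$, distinct atoms and $a_i>0$, and we set
\[
x_i:=(R,\theta_i),\qquad w_i:=w_{x_i},\qquad\tau_i:=\frac{a_iw_i^p}{U^p},\qquad\varphi_i:=\tau_i^{1/(2q)},\qquad\eps:=e^{-\beta R}.
\]
The functions $\tau_i$ form a partition of unity. The energy saved by the $i$-th soliton will be measured by
\[
g_i:=\min\Big\{\frac m2,\ \int(1-\varphi_i^2)\,w_i^p+c_p\int w_i^2\,|\nabla\varphi_i|^2\Big\}\ge0,\qquad c_p:=\frac{4(p-1)}{(p-2)^2}.
\]

\begin{lemma}
\label{split}
There are $R_1$ and $C_1$, independent of $k$ and $\mu$, such that for $R\ge R_1$
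\begin{equation}
\label{sum}
E(f_R(\mu))\le\sum_{i=1}^j\big(m+C_1\eps-g_i\big).
\end{equation}
Moreover, as $R\to\infty$, uniformly in $\mu$,
\begin{equation}
\label{weights}
P(f_R(\mu))=m+o(1),\qquad E(f_R(\mu))\le(m+o(1))\Big(\sum_{i=1}^ja_i^{2/p}\Big)^q .
\end{equation}
\end{lemma}

\begin{proof}
Let $\bz_i:=\nabla\log w_i$ and $\bz:=\nabla\log U=\sum_i\tau_i\bz_i$. By \eqref{wbounds}, all these fields are bounded by the same constant. We have
\begin{equation}
\label{ident}
U^2\tau_i=a_i^{2/p}\varphi_i^2w_i^2,\qquad\nabla\tau_i=p\,\tau_i(\bz_i-\bz),\qquad\nabla\varphi_i=\frac{p-2}2\,\varphi_i(\bz_i-\bz).
\end{equation}
In particular $U^2\tau_i/w_i$ is a nonnegative element of $H^1(M)$, and
\begin{align*}
\sum_i\nabla w_i\cdot\nabla\frac{U^2\tau_i}{w_i}
&=U^2\sum_i\tau_i\big((p-1)|\bz_i|^2-(p-2)\,\bz_i\cdot\bz\big)\\
&=U^2|\bz|^2+(p-1)\,U^2\sum_i\tau_i|\bz_i-\bz|^2\\
&=|\nabla U|^2+c_p\sum_ia_i^{2/p}w_i^2|\nabla\varphi_i|^2 .
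\end{align*}
Testing \eqref{subsol} for $w_i$ with $U^2\tau_i/w_i$ and adding over $i$, we find
\[
\int|\nabla U|^2-\lambda U^2\le\sum_ia_i^{2/p}\Big(\int\varphi_i^2w_i^p-c_p\int w_i^2|\nabla\varphi_i|^2+C\int\psi_{x_i}w_i^2\Big).
\]
Since $|\nabla U|\le CU$ and $\chi=1$ outside a compact set, \eqref{decay} gives
\[
Q(\chi U)\le\int\big(|\nabla U|^2-\lambda U^2\big)+C\int e^{-\beta t}U^2,\qquad b\chi^p\ge1-Ce^{-\beta t}.
\]
By \eqref{ident}, $U^2\le\sum_ia_i^{2/p}w_i^2$. Setting $m_i:=\int w_i^p$ and using \eqref{errors}, we arrive at
\begin{equation}
\label{QP}
Q(\chi U)\le\sum_ia_i^{2/p}(m_i+C\eps-g_i),\qquad P(\chi U)=\sum_ia_i\int b\chi^pw_i^p\ge\sum_ia_i(m_i-C\eps).
\end{equation}
By \eqref{tails} and \eqref{coeff}, both $m_i$ and $\int b\chi^pw_i^p$ tend to $m$ uniformly as $R\to\infty$. This proves \eqref{weights}.

Let $P_i:=m_i-C\eps$ and $Q_i:=P_i+2C\eps-g_i$, with $C$ as in \eqref{QP}. For large $R$ we have $g_i\le m/2\le P_i\le2m$. H\"older's inequality gives
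\[
\sum_ia_i^{2/p}Q_i\le\Big(\sum_ia_iP_i\Big)^{2/p}\Big(\sum_i\frac{Q_i^q}{P_i^{q-1}}\Big)^{1/q}.
\]
Since $2q/p=q-1$, it follows that $E(\chi U)\le\sum_iQ_i^q/P_i^{q-1}$. Finally,
\[
\frac{Q_i^q}{P_i^{q-1}}\le P_i\Big(1-\frac{g_i}{P_i}\Big)^q+C\eps\le P_i-g_i+C\eps\le m+C_1\eps-g_i,
\]
where the last step uses the second inequality in \eqref{errors}.
\end{proof}

The next lemma bounds $g_i$ from below in terms of a single heavier neighbour, wherever the other solitons are.

\begin{lemma}
\label{gain}
For every $\gamma'>\gamma$ there is $c>0$, independent of $R$, $k$ and $\mu$, such that
\[
g_i\ge c\,e^{-\gamma'd(x_i,x_l)}\qquad\text{whenever }l\ne i\text{ and }a_l\ge a_i .
\]
\end{lemma}

\begin{proof}
Let $\ell:=d(x_i,x_l)/2$, and let $y$ be the midpoint of a minimizing geodesic from $x_i$ to $x_l$. On $B(y,1)$ we have $d(\cdot,x_l)\le d(\cdot,x_i)+2$, so $w_l\ge cw_i$ there by \eqref{wbounds}. As $a_l\ge a_i$, this gives $\tau_i\le(1+c^p)^{-1}$. Hence
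\[
1-\varphi_i\ge c_0>0\qquad\text{on }B(y,1).
\]
Join $B(x_i,1)$ to $B(y,1)$ by a chain of at most $\ell+2$ unit balls centred on the geodesic, with consecutive centres at distance at most $1$. Two consecutive balls share a ball of radius $1/2$. Comparing the averages of $1-\varphi_i$ along the chain by the Poincar\'e inequality, we obtain
\[
c_0\le C\|1-\varphi_i\|_{L^2(B(x_i,1))}+C(1+\ell)\|\nabla\varphi_i\|_{L^2(B(x_i,\ell+1))}.
\]
Now $(1-\varphi_i)^2\le1-\varphi_i^2$, and $w_i\ge w(s)$ on $B(x_i,s)$. Therefore
\[
g_i\ge c\,\frac{w(\ell+1)^2}{(1+\ell)^2}\ge c\,e^{-2\gamma'\ell},
\]
by Theorem \ref{thm:MS}.
\end{proof}

\begin{proposition}
\label{levels}
There is $R_0$ such that \eqref{ansatz}, for $R\ge R_0$, is a barycentric family. Moreover,
\begin{equation}
\label{key}
c_k(R)\le k\big(m-e^{-\beta R}\big)+\delta(R)\qquad\text{for all }k\ge1\text{ and }R\ge R_0,
\end{equation}
where $\delta(R)$ does not depend on $k$, satisfies $\delta(R)<m$, and tends to $0$ as $R\to\infty$.
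\end{proposition}

\begin{proof}
{\em Proof of \eqref{key} and (F2).} The condition $\beta>\beta_*$ says precisely that $1-\beta/n<\beta/(2\gamma)$. We can thus choose $\sigma\in(0,1)$ and $\gamma'>\gamma$ with
\begin{equation}
\label{sigma}
n(1-\sigma)<\beta,\qquad2\sigma\gamma'<\beta .
\end{equation}
Take the partition of $\{R\}\times\Sigma$ given by Lemma \ref{geometry}(iii). In each set that contains some of the points $x_i$, select one of largest weight. The number $j_0$ of selected points is at most $Ce^{n(1-\sigma)R}$.

If $x_i$ is not selected, Lemma \ref{gain} gives $g_i\ge ce^{-2\sigma\gamma'R}$. By \eqref{sigma}, this exceeds $(C_1+1)\eps$ for large $R$. Hence, by \eqref{sum},
\[
E(f_R(\mu))\le j_0(m+C_1\eps)+(j-j_0)(m-\eps)\le j(m-\eps)+Ce^{(n(1-\sigma)-\beta)R}.
\]
Call the last term $\delta(R)$; it tends to $0$ by \eqref{sigma}. Choose $R_0$ so large that the above holds, with $\delta(R)<m$ and $\eps<m$, for all $R\ge R_0$. Since $j\le k$, we obtain \eqref{key}, and (F2) follows.

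\smallskip
{\em Proof of (F1).} Let $R_\nu\to R$ and $\mu_\nu\to\mu$ in $\cB_k$. Write each $\mu_\nu$ with $k$ points and nonnegative weights. Every subsequence has a further subsequence along which all points and weights converge. If $x_\nu\to x$, then $w_{x_\nu}\to w_x$ everywhere and $\nabla w_{x_\nu}\to\nabla w_x$ almost everywhere, because almost every point is joined to $x$ by a unique minimizing geodesic. By \eqref{wbounds}, these functions are dominated by $Cw_x$. Dominated convergence gives $f_{R_\nu}(\mu_\nu)\to f_R(\mu)$ in $H^1$.

\smallskip
{\em Proof of (F3).} Let $R_\nu\to\infty$, $\mu_\nu\in\cB_k$ and $E(f_{R_\nu}(\mu_\nu))\ge km$. By \eqref{sum}, $j=k$ for large $\nu$, every $g_i$ tends to $0$, and the energy tends to $km$. Lemma \ref{gain}, applied to the lighter point of each pair, shows that all mutual distances diverge. By \eqref{weights},
\[
\sum_{i=1}^ka_i^{2/p}\ge k^{1-2/p}-o(1).
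\]
The left-hand side is strictly concave on the simplex of weights, with maximum $k^{1-2/p}$ at the barycentre. So $a_i\to1/k$ for every $i$. Using \eqref{weights} once more,
\[
\cD(f_{R_\nu}(\mu_\nu))=(k+o(1))\,\chi^p\sum_ia_iw_i^p=\sum_iw_i^p+o(1)\qquad\text{in }L^1(M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Q$ be coercive. Inequality \eqref{key} gives \eqref{levelA}. It also gives \eqref{levelB}, with $R=R_0$ and any $k>\delta(R_0)e^{\beta R_0}$. Theorem \ref{abstract} then provides a positive solution.

Conversely, let $u$ be a positive solution. By \eqref{normal}, $\Delta t\to n$ as $t\to\infty$. For $\phi\in C_c^\infty(\{t>T\})$ and $T\to\infty$, we thus have
\[
(n-o(1))\int\phi^2\le\int\phi^2\Delta t=-2\int\phi\,\partial_t\phi\le2\|\phi\|_2\|\nabla\phi\|_2 .
\]
So the essential spectrum of the Dirichlet operator $-\Delta+V-\lambda$ on $\Omega$ lies in $[n^2/4-\lambda,\infty)\subset(0,\infty)$. If $Q$ were not coercive, the bottom of the spectrum would be an eigenvalue $\lambda_0\le0$, with an eigenfunction $\phi_0\ge0$. This is impossible, since
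\[
\lambda_0\int u\phi_0=Q(u,\phi_0)=\int bu^{p-1}\phi_0>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In case (ii), condition \eqref{decay} holds with $\beta=n>\beta_*$, and $Q$ is coercive exactly when $\lambda$ lies strictly below the Dirichlet spectrum of $\Omega$. Case (i) follows from (ii), because the Dirichlet spectrum of any open subset of $\HH^N$ lies in $[n^2/4,\infty)$. Finally, by \eqref{normal}, the curvature of an asymptotically hyperbolic surface is $-1+O(\rho)$. As $n=1$, case (iii) is also contained in (ii).
\end{proof}

\end{document}
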